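\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title{A recursive $x$-ray bound for the $k$-plane maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\rea}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\na}{\mathcal{N}}
\newcommand{\dy}{\mathcal{D}}
\newcommand{\kcrit}{k_{cr}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bQ}{\mathbf{Q}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\begin{abstract}
R.~Oberlin proved $L^p$ bounds for the maximal operator associated with $k$-planes in $\rea^d$, using the Kakeya estimate of Katz and Tao. We give a short, self-contained proof, valid for a larger range of $d$ and $p$, by iterating a single estimate for the $x$-ray transform.
\end{abstract}

\maketitle

\section{Introduction}

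By a $(d,k)$ set one means a measurable subset of $\rea^d$ into which every $k$-dimensional subspace can be translated. Besicovitch constructed such sets of measure zero for $k=1$. When $k\geq 2$, the usual way to show that they have positive measure is to bound the operator
\[
\na^k[f](L)=\sup_{x\in\rea^d}\int_{x+L}|f|,
\]
where $L$ ranges over the Grassmannian $G(d,k)$. The estimate in question is
\begin{equation}\label{main}
\|\na^k f\|_{L^p(G(d,k))}\lesssim\|f\|_{L^p(\rea^d)}
\quad\text{for $f$ supported in $B(0,1)$.}
\end{equation}
Small balls show that it fails for $p<\frac dk$, and it is conjectured in \cite{ob1} to hold whenever $k\geq2$ and $p>\frac dk$.

The case $k>\frac d2$ goes back to Falconer \cite{fa}. Bourgain \cite{bg} reached $d\leq 2^{k-1}+k$, with a large value of $p$. Oberlin \cite{ob1} obtained explicit exponents for $k>\kcrit(d)$, where $\kcrit(d)$ is defined by $d=\frac76 2^{\kcrit-1}+\kcrit$, and then found a much shorter proof in \cite{ob2}. That proof, the simplest we know of, combines three different estimates: the Kakeya maximal bound of Katz and Tao \cite{kt}, the $x$-ray bounds of Drury \cite{dr} and Christ \cite{ch}, and Bourgain's $L^2$ estimate. The first is responsible for the constant $\frac76$, and rests on a sum-difference inequality. By developing the sum-difference method further, Oberlin \cite{ob3} reached $d<(1+\sqrt2)^{k-1}+k$ for large $p$. A recent manuscript of OpenAI \cite{oa} on local smoothing (see also \cite{wa}) has the Kakeya maximal conjecture as a consequence. By Bourgain's method, that conjecture gives (\ref{main}) for all $k\geq2$ and sufficiently large $p$; see \cite{ob2,li}.

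We use none of these results. Our purpose is to give a simpler proof of the main theorem of \cite{ob1}, which is the last assertion of the following statement.

\begin{thm}\label{oberlin}
Let $4\leq k<d$, and suppose that $k-j>\kcrit(d-j)$ for an integer $j\in[0,k-4]$. Then (\ref{main}) holds for $p>\frac{d+1}{3+j}$. In particular, it holds for $p>\frac{d-3}{2+j}+1$, which for $j=0$ means $p>\frac{d-1}2$.
\end{thm}

Theorem \ref{oberlin}, and also the range $p\geq\frac{d-1}{2+j}$ given in \cite{ob2}, are special cases of

\begin{thm}\label{general}
Suppose that the integers $1\leq a<k<d$ satisfy
\begin{equation}\label{condition}
2^{k-a}\,\frac{(a+1)(d+1-a)}{d+1}>d-k+1.
\end{equation}
Then (\ref{main}) holds for $p>\frac{d+1}{a+1}$.
\end{thm}

For example, $a=1$ gives (\ref{main}) for $d\leq 2^k+k-2$ and $p>\frac{d+1}2$. This range of $d$ is wider than that of \cite{ob1,ob2}, although for $k\geq5$ it is narrower than that of \cite{ob3}.

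As in \cite{bg,ob2}, we decompose $f$ in frequency and write an integral over a $k$-plane as $k$ successive $x$-ray transforms. In \cite{ob2}, a transform is used either to raise the Lebesgue exponent or to gain a power of the frequency. The new point is Proposition \ref{xray}, which does both at once. It is applied at all $k$ steps, and the accumulated gain makes the theorem of Katz and Tao unnecessary. Its proof consists of an inequality on an interval, an $L^2$ estimate, Cauchy--Schwarz, and interpolation. There is no discretization, pigeonholing, or induction on scales.

The geometry behind Proposition \ref{xray} is Wolff's hairbrush \cite{wo1}, and Lemma \ref{twoends} takes the place of his two-ends reduction. The idea of treating the lines that meet a fixed line by an $L^2$ Fourier estimate is due to Sogge \cite{so}, and was developed in \cite{myz,xi}. Wolff \cite{wo2} and {\L}aba and Tao \cite{lt} used the hairbrush to prove mixed-norm $x$-ray bounds; these have larger exponents on the left side than ours, and do not gain derivatives. The weight in our Cauchy--Schwarz step is a change of density of the kind used in factorization theory \cite{ma}.

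\section{Preliminaries}

Implicit constants depend only on the dimensions and exponents. We write $m=d-k$, $I=[-1,1]$, $Q_n=[0,1]^n$, and $\dy=\{1,\frac12,\frac14,\ldots\}$. In each dimension $n$, fix a Schwartz function $\varphi$ such that $\hat\varphi$ is supported in $B(0,1)$ and equals $1$ on $B(0,\frac12)$, and let $\varphi_R=R^n\varphi(R\,\cdot)$.

We will use three standard facts.
\begin{itemize}
\item \emph{Bernstein's inequality.} If $\hat g$ is supported in $B(0,R)\subset\rea^m$, then $\|g\|_\infty\lesssim R^{m/r}\|g\|_r$ for $r\geq1$.
\item \emph{Van der Corput's lemma} \cite[Chapter VIII]{st}. Let $\phi$ be real and smooth on $[1,2]$. Then $|\int_1^2e^{2\pi i\phi}\psi|$ is $O(\Lambda^{-1}\|\psi\|_{C^1})$ if $\phi'$ is monotone and $|\phi'|\geq\Lambda$, and is $O(\Lambda^{-1/2}\|\psi\|_{C^1})$ if $|\phi''|\geq\Lambda$.
\item \emph{The Riesz--Thorin theorem for mixed norms} \cite{bp}. If a linear operator satisfies two mixed-norm bounds, with exponents in $[1,\infty]$ and constants $C_0$ and $C_1$, then it satisfies the bound whose reciprocal exponents are their averages with weights $1-\theta$ and $\theta$, with constant $C_0^{1-\theta}C_1^\theta$.
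\end{itemize}

For a function $f$ on $\rea^n\times\rea$ and $v\in Q_n$, the local $x$-ray transform is
\[
X_vf(x)=\int_If(x+tv,t)\,dt,\qquad x\in\rea^n.
\]
By H\"older's inequality, $\|X_vf\|_p\leq2\|f\|_p$ for $1\leq p\leq\infty$. Let $\bQ=Q_{d-1}\times\cdots\times Q_{d-k}$. For $\bv=(v_1,\ldots,v_k)\in\bQ$, put $\bar v_l=(v_l,1,0,\ldots,0)\in\rea^d$, and for $f$ on $\rea^d$ define
\[
T_\bv f(y)=X_{v_k}\cdots X_{v_1}f(y)=\int_{I^k}f\Big((y,0)+\sum_{l=1}^kt_l\bar v_l\Big)\,dt,\qquad y\in\rea^m.
\]
Since (\ref{main}) is trivial for $p=\infty$, we take $p<\infty$ throughout. We claim that (\ref{main}) follows from
\begin{equation}\label{reduced}
\int_\bQ\|T_\bv f\|_\infty^p\,d\bv\lesssim\|f\|_p^p,\qquad f\in C_c^\infty(\rea^d).
\end{equation}

Indeed, let $L_\bv$ be the span of $\bar v_1,\ldots,\bar v_k$. Coordinate number $d+1-l$ of the point $(y,0)+t_1\bar v_1+\cdots+t_k\bar v_k$ equals $t_l$ plus a combination of $t_1,\ldots,t_{l-1}$ with coefficients in $[0,1]$. Hence every translate of $L_\bv$ has the form $(y,0)+L_\bv$, and its intersection with $B(0,2^{-k})$ is covered by the parameters $t\in I^k$. The Jacobian of this parametrization is at most $d^{k/2}$. Thus $\na^k[f](L_\bv)\lesssim\|T_\bv f\|_\infty$ for smooth $f\geq0$ supported in $B(0,2^{-k})$. For each $\bv$, the invariant probability measure on $G(d,k)$ is the image of Haar measure on $O(d)$ under $U\mapsto UL_\bv$. So (\ref{reduced}) gives
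\[
\|\na^kf\|_p^p=\int_{O(d)}\int_\bQ\na^k[f\circ U](L_\bv)^p\,d\bv\,dU\lesssim\|f\|_p^p.
\]
By dilation, the same holds for smooth $f\geq0$ supported in $B(0,3)$. Finally, if $f\in L^p$ is supported in $B(0,1)$, choose a lower semicontinuous $g\geq|f|$, vanishing outside $B(0,2)$, with $\|g\|_p\leq\|f\|_p+\epsilon$. Its standard mollifications $g_\nu$ satisfy $\|g_\nu\|_p\leq\|g\|_p$, and $g\leq\liminf g_\nu$ everywhere. Fatou's lemma, applied on each plane and then on $G(d,k)$, yields (\ref{main}).

\section{A recursive $x$-ray bound}

For $f$ on $\rea^n\times\rea$ and $R>0$, remove the low frequencies in $x$ by setting
\[
P_Rf(\cdot,t)=\chi_I(t)\big(f(\cdot,t)-\varphi_R*f(\cdot,t)\big).
\]
The operator $P_R$ is bounded on $L^p$ for $1\leq p\leq\infty$, uniformly in $R$, and $\widehat{P_Rf}(\xi,\tau)=0$ for $|\xi|<\frac R2$. If $\hat f(\xi,\tau)=0$ for $|\xi|<R$, then $X_vP_Rf=X_vf$.

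\begin{prop}\label{xray}
Let $n\geq1$ and $0<\beta<1$, and suppose that
\begin{equation}\label{admissible}
1<p<r\leq2p,\qquad\frac{n+2}p-\frac{n+1}r<1.
\end{equation}
Then for every $R>0$,
\[
\Big(\int_{Q_n}\|X_vP_Rf\|_{L^r(\rea^n)}^p\,dv\Big)^{\frac1p}\lesssim R^{-\beta(\frac1p-\frac1r)}\|f\|_{L^p(\rea^{n+1})}.
\]
\end{prop}

The powers of $R$ telescope when this bound is iterated, so only the first and last Lebesgue exponents affect the total gain. We derive the theorems before proving the proposition.

\begin{proof}[Proof of Theorem \ref{general}]
Write $p=c\,\frac{d+1}{a+1}$ with $c>1$, and set
\[
p_l=c\,\frac{d+1-l}{a+1-l}\quad(0\leq l\leq a),\qquad p_l=2^{l-a}p_a\quad(a<l\leq k).
\]
For $1\leq l\leq k$, the triple $(d-l,p_{l-1},p_l)$ may be used as $(n,p,r)$ in (\ref{admissible}). Indeed, for $l\leq a$ we have
\[
\frac{p_l}{p_{l-1}}=\frac{1+(a+1-l)^{-1}}{1+(d+1-l)^{-1}}\in(1,2),\qquad
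\frac{d+2-l}{p_{l-1}}-\frac{d+1-l}{p_l}=\frac1c<1,
\]
while for $l>a$ we have $p_l=2p_{l-1}$ and $p_{l-1}\geq p_a>d+2-l$. Also $p_0=p$, and (\ref{condition}) says that $p_k>(m+1)p$. We may therefore fix $\beta\in(0,1)$ so that
\[
\kappa:=\beta\Big(\frac1p-\frac1{p_k}\Big)-\frac m{p_k}>0.
\]

Given $f\in C_c^\infty(\rea^d)$, let $f_0=\varphi*f$ and $f_\nu=(\varphi_{2^\nu}-\varphi_{2^{\nu-1}})*f$ for $\nu\geq1$, where the convolutions are taken in the first $m$ variables only. Then $\sum_\nu f_\nu$ converges uniformly to $f$. Fix $\nu\geq1$, and let $\eta$ be the frequency variable dual to these $m$ variables. Each $X_{v_l}$ commutes with convolution in them, so the Schwartz functions $g_0=f_\nu$ and $g_l=X_{v_l}g_{l-1}$ all have Fourier support in $2^{\nu-2}\leq|\eta|\leq2^\nu$. By H\"older's inequality (as $p\leq p_{l-1}$) and Proposition \ref{xray} with $R=2^{\nu-2}$,
\[
\int_{Q_{d-l}}\|g_l\|_{p_l}^p\,dv_l\lesssim2^{-\nu p\beta(\frac1{p_{l-1}}-\frac1{p_l})}\|g_{l-1}\|_{p_{l-1}}^p.
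\]
We apply Bernstein's inequality to $g_k=T_\bv f_\nu$, and then use this estimate for $l=k,\ldots,1$, to obtain
\[
\int_\bQ\|T_\bv f_\nu\|_\infty^p\,d\bv\lesssim2^{\nu pm/p_k}\int_\bQ\|T_\bv f_\nu\|_{p_k}^p\,d\bv\lesssim2^{-\nu p\kappa}\|f\|_p^p.
\]
For the remaining term, $\|T_\bv f_0\|_\infty\lesssim\|T_\bv f_0\|_p\lesssim\|f\|_p$. Taking $p$th roots and summing in $\nu$ gives (\ref{reduced}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{oberlin}]
Let $K=k-j\geq4$. The hypothesis means that $m<\frac73\cdot2^{K-2}$. So the integer $3\cdot2^{K-2}-m$ exceeds $\frac23\cdot2^{K-2}>2$, and hence $3\cdot2^{K-2}\geq m+3$. With $a=j+2$, the left side of (\ref{condition}) is
\[
2^{K-2}\,\frac{(3+j)(m+K-1)}{m+K+1+j}\geq3\cdot2^{K-2}\,\frac{m+K-1}{m+K+1}>(m+3)\frac{m+1}{m+3}=m+1.
\]
Theorem \ref{general} now gives (\ref{main}) for $p>\frac{d+1}{3+j}$. The last assertion follows from $\frac{d-2-j}{3+j}\leq\frac{d-3}{2+j}$, which is clear for $j\geq1$ and is equivalent to $d\geq5$ for $j=0$.
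\end{proof}

\subsubsection*{Remark}
The range $p\geq\frac{d-1}{2+j}$ of \cite{ob2} is contained in the one just obtained when $d>2j+5$. When $d\leq2j+5$, take $a=j+3$ instead. Then $2^{k-a}(a+1)\geq2j+8>d+1$, so (\ref{condition}) holds, and $\frac{d+1}{4+j}<\frac{d-1}{2+j}$ because $d>j+3$.

\medskip

The proof of Proposition \ref{xray} uses the $L^2$ estimate of Section \ref{Ltwo} and the following lemma, which will be applied on each line separately.

\begin{lem}\label{twoends}
Let $p>2$, let $\gamma$ be a bounded measurable function supported in $I$, and put
\[
H_\gamma(s)=\sum_{\sigma\in\dy}\sigma^{p-2}\Big|\int_{\sigma<|h|\leq2\sigma}\gamma(s+h)\,dh\Big|^p.
\]
Then
\[
\Big|\int_I\gamma\Big|^p\lesssim\int_I\big(|\gamma|^pH_\gamma\big)^{\frac12}.
\]
\end{lem}

\begin{proof}
By homogeneity, assume that $|\int\gamma|=1$. Let $\rho$ be the largest element of $\dy$ such that $\int_J|\gamma|\leq\frac12$ for every interval $J$ of length $2\rho$. It exists since $\gamma$ is bounded, and $\rho<1$. For every $s\in I$,
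\[
\frac12\leq\Big|\int_{\rho<|h|\leq2}\gamma(s+h)\,dh\Big|\leq\sum_{\sigma\in\dy,\ \sigma\geq\rho}\big(\sigma^{2-p}H_\gamma(s)\big)^{\frac1p}\lesssim\big(\rho^{2-p}H_\gamma(s)\big)^{\frac1p},
\]
so $H_\gamma\gtrsim\rho^{p-2}$ on $I$. By the maximality of $\rho$, some interval $J$ of length $4\rho$ has $\int_J|\gamma|>\frac12$. H\"older's inequality on $J$ then gives
\[
1\lesssim\rho^{\frac p2-1}\int_I|\gamma|^{\frac p2}\lesssim\int_I\big(|\gamma|^pH_\gamma\big)^{\frac12}.\qedhere
\]
\end{proof}

For $g$ on $\rea^{n+1}$, a point $z\in\rea^{n+1}$, and a slope $u\in\rea^n$, write
\begin{equation}\label{defY}
Y_\sigma g(z,u)=\int_{\sigma<|h|\leq2\sigma}g\big(z+h(u,1)\big)\,dh.
\end{equation}

\begin{proof}[Proof of Proposition \ref{xray}]
First let $r=2p$, so that (\ref{admissible}) reads $p>\frac{n+3}2$; in particular $p>2$. By density we may assume that $f$ is a bounded Borel function with $\|f\|_p=1$. Put $g=P_Rf$ and
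\[
H(z,u)=\sum_{\sigma\in\dy}\sigma^{p-2}|Y_\sigma g(z,u)|^p,\qquad\mu(z)=R^{-\beta}+\int_{Q_n}H(z,u)\,du.
\]
The weight $\mu$ is positive and bounded. Lemma \ref{twoends} for $\gamma(t)=g(x+tv,t)$, followed by the Cauchy--Schwarz inequality, gives
\[
|X_vg(x)|^{2p}\lesssim X_v\Big[\frac{|g|^pH(\cdot,v)}\mu\Big](x)\cdot X_v\mu(x).
\]
Integrating in $x$, we find that $\|X_vg\|_{2p}^{2p}\lesssim A(v)B(v)$, where
\[
A(v)=\int_{\rea^{n+1}}|g(z)|^p\,\frac{H(z,v)}{\mu(z)}\,dz,\qquad B(v)=\|X_v\mu\|_{L^\infty(\rea^n)}.
\]
The definition of $\mu$ shows that $\int_{Q_n}A\leq\|g\|_p^p\lesssim1$. Proposition \ref{brush} below bounds the contribution of each $\sigma$ to $B$, and gives
\[
\int_{Q_n}B\lesssim R^{-\beta}+\sum_{\sigma\in\dy}\sigma^{p-2}\sigma^{p-n-1}R^{-\beta}\lesssim R^{-\beta},
\]
since $2p>n+3$. Therefore
\[
\int_{Q_n}\|X_vg\|_{2p}^p\,dv\lesssim\Big(\int_{Q_n}A\Big)^{\frac12}\Big(\int_{Q_n}B\Big)^{\frac12}\lesssim R^{-\frac\beta2},
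\]
which is the required bound.

If $r<2p$, define $\theta=1+\frac1p-\frac2r\in(0,1)$, and define $q$ by $\frac\theta{2q}=\frac1p-\frac1r$. Then
\[
\frac1p=1-\theta+\frac\theta q,\qquad\frac1r=1-\theta+\frac\theta{2q},
\]
and the second condition in (\ref{admissible}) is equivalent to $q>\frac{n+3}2$. It remains to interpolate the trivial $L^1\to L^1_vL^1_x$ bound with the $L^q\to L^q_vL^{2q}_x$ bound just proved.
\end{proof}

\section{The $L^2$ estimate}\label{Ltwo}

The quantity $X_v\mu(x)$ is an integral over the lines that meet the segment $\{(x+sv,s):s\in I\}$, that is, over a hairbrush. We now estimate it, uniformly in the position $x$ of the segment. Of the previous section we use only the definitions of $P_R$ and $Y_\sigma$.

\begin{prop}\label{brush}
Let $2\leq p<\infty$, $0<\beta<1$, and $\sigma\in\dy$. Then $g=P_Rf$ satisfies
\[
\int_{Q_n}\esssup_{x\in\rea^n}\int_I\int_{Q_n}\big|Y_\sigma g\big((x+sv,s),u\big)\big|^p\,du\,ds\,dv\lesssim\sigma^{p-n-1}R^{-\beta}\|f\|_p^p.
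\]
\end{prop}

A shear will reduce matters to the lines that meet the vertical axis.

\begin{lem}\label{axis}
For $F\in L^2(\rea^n\times\rea)$, $0<\beta<1$, and $\sigma\in\dy$,
\[
\int_\rea\int_{\rea^n}\Big|\int_{\sigma<|h|\leq2\sigma}F(hw,s+h)\,dh\Big|^2dw\,ds\lesssim\sigma^{1-n}\iint\frac{|\hat F(\xi,\tau)|^2}{|\tau|^\beta}\,d\xi\,d\tau.
\]
\end{lem}

\begin{proof}
Replacing $F(w,s)$ by $F(-w,-s)$ exchanges the two signs of $h$, so it suffices to consider $SF(w,s)=\int_\sigma^{2\sigma}F(hw,s+h)\,dh$. For $\omega\in\sph^{n-1}$ and $(y,s)\in\rea^2$, let $F_\omega(y,s)=e^{ny/2}F(e^y\omega,s)$. By polar coordinates, $F\mapsto(F_\omega)_\omega$ is an isometry from $L^2(\rea^{n+1})$ to $L^2(\sph^{n-1}\times\rea^2)$, and it commutes with the Fourier transform in $s$. In these coordinates $S$ is a convolution in the plane:
\[
(SF)_\omega(y,s)=\int_\sigma^{2\sigma}h^{-\frac n2}F_\omega(y+\log h,s+h)\,dh.
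\]
Its multiplier $M$ satisfies
\[
|M(\lambda,\tau)|=\sigma^{1-\frac n2}\Big|\int_1^2h^{-\frac n2}e^{2\pi i\phi(h)}\,dh\Big|,\qquad\phi(h)=\lambda\log h+\sigma\tau h.
\]
If $|\lambda|\leq\frac12\sigma|\tau|$, then $\phi'$ is monotone and $|\phi'|\geq\frac12\sigma|\tau|$. Otherwise $|\phi''|\geq\frac18\sigma|\tau|$. Van der Corput's lemma and the trivial bound give
\[
|M(\lambda,\tau)|^2\lesssim\sigma^{2-n}\min\big(1,(\sigma|\tau|)^{-1}\big)\leq\sigma^{1-n}|\tau|^{-\beta}.
\]
Hence, by Plancherel's theorem,
\[
\|SF\|_2^2\lesssim\sigma^{1-n}\int_\rea|\tau|^{-\beta}\int_{\sph^{n-1}}\int_\rea|\widehat{F_\omega}(\lambda,\tau)|^2\,d\lambda\,d\omega\,d\tau.
\]
For almost every $\tau$, the inner double integral equals $\int|\hat F(\xi,\tau)|^2\,d\xi$, by Plancherel's theorem in $y$, polar coordinates, and Plancherel's theorem in $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{brush}]
Suppose first that $p=2$. Fix $x$ and $v$, and let $F(w,t)=g(x+w+tv,t)$. Then $|\hat F(\xi,\tau)|=|\hat g(\xi,\tau-v\cdot\xi)|$, and by (\ref{defY})
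\[
Y_\sigma g\big((x+sv,s),v+w\big)=\int_{\sigma<|h|\leq2\sigma}F(hw,s+h)\,dh.
\]
So Lemma \ref{axis} gives
\[
\int_I\int_{Q_n}\big|Y_\sigma g\big((x+sv,s),u\big)\big|^2\,du\,ds\lesssim\sigma^{1-n}\iint\frac{|\hat g(\xi,\tau)|^2}{|\tau+v\cdot\xi|^\beta}\,d\xi\,d\tau,
\]
and the right side does not depend on $x$. Since $\beta<1$, integrating first in a coordinate $v_l$ for which $|\xi_l|$ is largest shows that
\[
\int_{Q_n}|\tau+v\cdot\xi|^{-\beta}\,dv\lesssim|\xi|^{-\beta}
\]
uniformly in $\tau$. As $|\xi|\geq\frac R2$ on the support of $\hat g$, the case $p=2$ follows.

We have shown that the linear operator $f\mapsto Y_\sigma P_Rf((x+sv,s),u)$ maps $L^2$ to $L^2_vL^\infty_xL^2_{s,u}$ with norm $O((\sigma^{1-n}R^{-\beta})^{1/2})$. By (\ref{defY}), it maps $L^\infty$ to $L^\infty$ with norm $O(\sigma)$. By interpolation, the $p$th power of its norm from $L^p$ to $L^p_vL^\infty_xL^p_{s,u}$ is $O(\sigma^{1-n}R^{-\beta}\sigma^{p-2})$, as claimed.
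\end{proof}

\end{document}
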